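# One integral suffices: the Larson–Sweedler theorem for Hopf categories without a rigidity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckley, Fieremans, Vasilakopoulou and Vercruysse proved that a locally rigid semi-Hopf category is Hopf and Frobenius if and only if it has both a non-singular left and a non-singular right integral. We show that one integral suffices, in every braided monoidal category, and that local rigidity need not be assumed. In fact three equations on an integral and a cointegral force the existence of the antipode, the duals and the Frobenius structure. Allowing coefficients gives a characterization of all locally rigid Hopf categories. We also show that a one-sided antipode on a dualizable bimonoid is two-sided if it is an anti-morphism, and we exhibit a non-Hopf bialgebra with a faithful left invariant functional.

## 1. Introduction

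### Setting

Let $\mathcal V$ be a braided monoidal category, taken to be strict, with unit $I$ and braiding $c$. Juxtaposition denotes composition and $1$ denotes an identity morphism. A pairing or copairing is *perfect* if it is the evaluation or coevaluation of a duality.

Let $\Gamma$ be a groupoid. The product of $g:x\to y$ and $h:y\to z$ is written $gh$, and objects are identified with identity arrows. A *$\Gamma$-bimonoid* $A$ is a family of comonoids $(A_g,\delta,\varepsilon)$ with comonoid morphisms
$$m:A_g\otimes A_h\to A_{gh},\qquad \eta:I\to A_y$$
that are associative and unital. For the pair groupoid of a set, this is a semi-Hopf $\mathcal V$-category [BCV]. For a group, it is a semi-Hopf group-algebra. Each $A_y$ is a bimonoid.

For a comonoid $C$, the convolution of $f:C\to A_g$ and $f':C\to A_h$ is $f*f'=m(f\otimes f')\delta$. A *right antipode* is a family $s_g:A_g\to A_{g^{-1}}$ with $1*s_g=\eta\varepsilon$. This implies $s\eta=\eta$ and $\varepsilon s=\varepsilon$. If also $s_g*1=\eta\varepsilon$, then $s$ is an *antipode* and $A$ is *Hopf*. In that case $s$ is the only right antipode, and by the usual convolution argument it is an *anti-morphism*:
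$$sm=m(s\otimes s)c,\qquad \delta s=c(s\otimes s)\delta .$$

We call $A$ *locally rigid* if every $A_g$ is dualizable. We call it *Frobenius* if there is a *Frobenius form*: a family $\nu_y:A_y\to I$ such that $\nu_y m:A_g\otimes A_{g^{-1}}\to I$ is perfect for all $g:y\to x$. For $\mathcal V$-categories this is one of the equivalent definitions in [BFVV, §3].

Let $N=(N_y)$ be any family of objects of $\mathcal V$. A *left integral with coefficients $N$* is a family $t_g:I\to A_g\otimes N_y$, for $g:x\to y$, satisfying the first equation below. A *left cointegral* is a family $\lambda_y:A_y\otimes N_y\to I$ satisfying the second. They form an *integral pair* if the third also holds:
$$(m\otimes1)(1_{A_h}\otimes t_g)=t_{hg}\,\varepsilon,\qquad (1\otimes\lambda_y)(\delta\otimes1)=\eta\lambda_y,\qquad \lambda_yt_y=1_I. \tag{1}$$
We say *plain* when all $N_y=I$. Plain right integrals and cointegrals are defined symmetrically. Put
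$$\omega_g=(\delta\otimes1)t_g:I\to A_g\otimes(A_g\otimes N_y).$$
The integral $t$ is *non-singular* if $\omega_y$ is perfect for every object $y$.

For plain integrals in a closed $\mathcal V$, this agrees with [BFVV, Def. 4.4], which asks that both maps $[A_y,I]\to A_y$ induced by $\omega_y$ be split epic. Indeed, sections give pairings $\phi,\psi$ with $(\phi\otimes1)(1\otimes\omega_y)=1=(1\otimes\psi)(\omega_y\otimes1)$. Then $\phi=(\phi\otimes\psi)(1\otimes\omega_y\otimes1)=\psi$, so $\omega_y$ is perfect. The converse is clear.

### Previous results

- Larson and Sweedler [LS] proved that a bialgebra, free of finite rank over a principal ideal domain, is Hopf if and only if it has a non-singular left integral.
- For a *locally rigid* semi-Hopf category, [BFVV, Thm. 4.17] shows that being Hopf and Frobenius is equivalent to having *both* a left and a right non-singular plain integral. The authors point out that the classical theorem needs only one. They recover a one-integral statement over rings whose projective modules are free, under an additional hypothesis on ranks [BFVV, Cor. 4.19].
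- Takeuchi [T] and Bespalov–Kerler–Lyubashenko–Turaev [BKLT] constructed the invertible object of integrals of a dualizable Hopf monoid. Johnson-Freyd and Reutter [JR, Prop. 4.13] record this with a converse: a *dualizable* bimonoid with a suitably paired integral and cointegral is Hopf. I do not claim this one-object, dualizable case as new.
- Collins and Duncan [CD] study a paired integral and cointegral in a symmetric category without assuming duals. They assume an antipode, and they impose non-degeneracy as a further condition.
- A complex bialgebra of any dimension is Hopf if it has both a faithful left and a faithful right invariant functional; see [VD].

### New results

**Theorem A.** *For a $\Gamma$-bimonoid $A$ in any braided monoidal category, the following are equivalent.*

1. *$A$ has a non-singular plain left integral.*
2. *$A$ has a plain integral pair.*
3. *$A$ is Hopf and Frobenius.*

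*In that case $A$ is locally rigid and its antipode is invertible. In every plain integral pair $(t,\lambda)$, the integral $t$ is non-singular and $\lambda$ is a Frobenius form. One may replace "left" by "right" in condition 1, and independently for $t$ and for $\lambda$ in condition 2.*

This removes the second integral and the rigidity hypothesis from [BFVV, Thm. 4.17], and it uses neither internal homs nor limits. Even for one object, dualizability, the antipode and non-degeneracy all become consequences of the equations (1). The groupoid formulation also gives the common theorem for Hopf categories and Hopf group-algebras proposed in [BFVV, §5].

The next theorem covers Hopf categories that need not be Frobenius.

**Theorem B.** *Suppose idempotents split in $\mathcal V$. The following are equivalent.*

- *(a) $A$ is Hopf and locally rigid.*
- *(b) $A$ has a non-singular left integral with some coefficients.*
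- *(c) $A$ has an integral pair with some coefficients.*
- *(d) $A$ is locally rigid and has a right antipode whose diagonal components $s_y$ are anti-morphisms.*

*In that case the antipode is invertible. Moreover, let $t$ be a non-singular left integral with coefficients $N$. Then all $N_y$ are invertible and all $\omega_g$ are perfect. Every left integral with coefficients $Z$ equals $(1\otimes f)t$ for a unique family $f_y:N_y\to Z_y$. If $(t,\lambda)$ is an integral pair, then all the pairings*
$$\lambda_y(m\otimes1):A_g\otimes(A_{g^{-1}}\otimes N_y)\to I\qquad(g:y\to x)$$
*are perfect.*

To my knowledge, (d)⇒(a) is new even for one object. It fails without rigidity [GNT]. The dimension count that proves it over a field is unavailable in general, since a dualizable object can have non-invertible split epic endomorphisms.

Where that count is available, less is needed.

**Corollary C.** *Suppose that idempotents split in $\mathcal V$ and that split epic endomorphisms of dualizable objects are invertible. This holds for modules over any commutative ring. A locally rigid $A$ is Hopf if and only if it has a left integral $t$ and morphisms $f_y:A_y\otimes N_y\to I$ with $(1\otimes f_y)\omega_y=\eta$. If such a $t$ is plain, it is non-singular.*

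Thus a right non-singular left integral in the sense of [BFVV] suffices over every commutative ring, with no rank hypothesis. I do not know whether such one-sided non-singularity suffices in every $\mathcal V$.

Finally, Theorem A read in $\mathcal V^{\mathrm{op}}$ says that a bimonoid is Hopf if it has one cointegral $\lambda$ with $\lambda m$ perfect. Here "perfect" cannot be weakened to "faithful", so the two functionals in [VD] cannot be reduced to one.

**Theorem D.** *Over every field there is a bialgebra $B$ that is not Hopf and has a left cointegral $\lambda$ with $\lambda(xB)\ne0\ne\lambda(Bx)$ for every $x\neq0$.*

## 2. Conventions

The category $\mathcal V^{\mathrm{op}}$ is braided by the reversed arrows $c_{Y,X}$. Passing to it preserves bimonoids, right antipodes and anti-morphisms. For a single bimonoid it exchanges left integrals with left cointegrals. The word *dually* refers to this symmetry.

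For $\omega:I\to Z\otimes Y$, naturality gives
$$(1\otimes c_{X,Y})(c_{X,Z}\otimes1)(1_X\otimes\omega)=\omega\otimes1_X. \tag{2}$$
Call $f:X\to Z$ *nuclear* if, for some such $\omega$ and some $\pi:X\otimes Y\to I$,
$$f=(1\otimes\pi)(c_{X,Z}\otimes1)(1\otimes\omega)=(1\otimes\pi c_{X,Y}^{-1})(\omega\otimes1). \tag{3}$$
The two expressions agree by (2). The first shows that the notion is self-dual. Any composite containing a nuclear morphism is nuclear.

If idempotents split and $1_X$ is nuclear, then $X$ is dualizable. Indeed, if $1_X=(1\otimes\phi)(\omega\otimes1)$, then $(\phi\otimes1)(1\otimes\omega)$ is an idempotent on $Y$ whose image is dual to $X$.

We write $A^{\mathrm{cop}}$ for $A$ with comultiplication $c^{-1}\delta$. We write $A^{\mathrm{op}}$ for the family $(A_{g^{-1}})$ with multiplication $mc^{-1}$. Both are $\Gamma$-bimonoids for the inverse braiding.

## 3. The right antipode of an integral pair

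The following construction is that of [LS] and [BFVV, Thm. 4.16], with coefficients added.

**Lemma 1.** *Let $t$ be a left integral, and let $f_y:A_y\otimes N_y\to I$ satisfy $(1\otimes f_y)\omega_y=\eta$. For $g:y\to x$ put*
$$\pi_g=f_y(m\otimes1),\qquad s_g=(1\otimes\pi_g)(c\otimes1)(1_{A_g}\otimes\omega_{g^{-1}}). \tag{4}$$
*Then $s$ is a right antipode with nuclear components.*

*Proof.* Nuclearity is immediate from (3). Since $m$ is a comonoid morphism,
$$1*s_g=(1\otimes f_y)(\delta m\otimes1)(1\otimes t_{g^{-1}})=(1\otimes f_y)\omega_y\,\varepsilon=\eta\varepsilon.\qquad∎$$

For an integral pair we can take $f_y=\lambda_y$, because $(1\otimes\lambda_y)\omega_y=\eta\lambda_yt_y=\eta$.

**Lemma 2.** *For an integral pair, each $S=s_y$ is an anti-morphism of $B=A_y$.*

*Proof.* Let $\Phi=(1\otimes m)(c\otimes1)(1\otimes\delta)$. For vector spaces this is $a\otimes b\mapsto b_1\otimes ab_2$. Then
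$$S=(1\otimes\lambda)(\Phi\otimes1_N)(1\otimes t),$$
and the formulas for $\Phi$ and $S$ are self-dual. Associativity, naturality of $c$ and the bimonoid axiom give
$$\Phi(m\otimes1)=(1\otimes m)(c\otimes1)(1\otimes\Phi), \tag{5}$$
$$\Phi(1\otimes m)=(m\otimes1)(1\otimes\Phi)(\Phi\otimes1). \tag{6}$$
By (6) and the integral equation,
$$m(1\otimes S)\Phi=(1\otimes\lambda)(\Phi\otimes1)\bigl(1\otimes(m\otimes1)(1\otimes t)\bigr)=S\otimes\varepsilon. \tag{7}$$
Dually,
$$\Phi(1\otimes S)\delta=S\otimes\eta. \tag{8}$$
Using $\varepsilon S=\varepsilon$, then (7), then (5) and (8), we obtain
$$\begin{aligned}
Sm&=(S\otimes\varepsilon)(m\otimes1)\bigl(1\otimes(1\otimes S)\delta\bigr)\\
&=m(1\otimes S)\Phi(m\otimes1)\bigl(1\otimes(1\otimes S)\delta\bigr)\\
&=m(1\otimes Sm)(c\otimes1)(1\otimes S\otimes\eta)\\
&=m(S\otimes S)c .
\end{aligned}$$
Dually, $\delta S=c(S\otimes S)\delta$. ∎

## 4. From one side to both sides

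This section replaces the dimension count. The idea is to show that $S$ factors through $S^2$ on both sides.

Let $B$ be a bimonoid with a right antipode $S$ that is an anti-morphism, and put $e=S*1$. Then
$$eS=m(S^2\otimes S)c\delta=Sm(1\otimes S)\delta=\eta\varepsilon,\qquad\text{and dually}\qquad Se=\eta\varepsilon. \tag{9}$$

**Lemma 3.** *Suppose $S$ is nuclear and $B$ has a split epic left cointegral $\lambda:B\otimes N\to I$. Then $S=RS^2$ for some $R:B\to B$.*

*Proof.* Put $M=B\otimes N$ and choose $u:I\to M$ with $\lambda u=1$. Define
$$\rho=\delta\otimes1_N,\qquad r=(m\otimes1_N)(1\otimes c_{N,B}),\qquad \mu=\lambda r,\qquad \kappa=\mu(1_M\otimes S).$$
Here $\rho$ is a left coaction on $M$, $r$ is a right action on $M$, and $\mu,\kappa:M\otimes B\to I$.

*Step 1: an identity for $\kappa$.* The cointegral equation and the bimonoid axiom give
$$\eta\mu=(m\otimes\mu)(1\otimes c_{M,B}\otimes1)(\rho\otimes\delta).$$
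Precompose with $1_M\otimes S$ and use $\delta S=c(S\otimes S)\delta$. The two braidings combine to $c_{M\otimes B,B}$, and $(1\otimes\mu)c_{M\otimes B,B}=\mu\otimes1$. Hence
$$\eta\kappa=m(1\otimes\kappa\otimes S)(\rho\otimes\delta).$$
Applying the operation $G\mapsto m(G\otimes1)(1_M\otimes\delta)$ to both sides gives
$$(\kappa\otimes1)(1_M\otimes\delta)=m(1\otimes\kappa\otimes e)(\rho\otimes\delta).$$
By (9), $(1\otimes e)\delta S=(S\otimes eS)c\delta=S\otimes\eta$. Precomposing once more with $1_M\otimes S$ therefore yields
$$(\kappa\otimes1)(1_M\otimes\delta S)=(1\otimes\mu)(\rho\otimes S^2). \tag{10}$$

*Step 2: a formula for the counit.* Put $f=r(u\otimes S^2):B\to M$. We have $\mu(u\otimes\eta)=1$ and $\mu(1\otimes m)=\mu(r\otimes1)$, so (9) gives
$$\varepsilon=\mu\bigl(u\otimes m(S^2\otimes S)c\delta\bigr)=\kappa(f\otimes1)c\delta=\kappa\,c_{B,M}(1\otimes f)\delta .$$
Since $f$ is nuclear, we can write $f=(1\otimes\phi)(\omega\otimes1)$ with $\omega:I\to M\otimes Y$ and $\phi:Y\otimes B\to I$. Thus
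$$\varepsilon=\phi(F\otimes1)\delta,\qquad\text{where}\quad F=(\kappa\otimes1_Y)(c_{B,M}\otimes1_Y)(1\otimes\omega):B\to Y .$$
By naturality, $\kappa\otimes1_Y=(1_Y\otimes\kappa)(c_{M,Y}\otimes1)(1\otimes c_{B,Y})$. With $\omega'=c_{M,Y}\,\omega$, equation (2) now gives
$$F=(1_Y\otimes\kappa)(\omega'\otimes1).$$

*Step 3: the factorization.* By Step 2 and coassociativity,
$$S=(\varepsilon\otimes1)\delta S=(\phi\otimes1)(1_Y\otimes\delta)\,(F\otimes1)\delta S .$$
By the last formula for $F$ and by (10),
$$(F\otimes1)\delta S=\bigl(1_Y\otimes(1\otimes\mu)(\rho\otimes1)\bigr)(\omega'\otimes1)\,S^2 .$$
Together these express $S$ as $RS^2$. ∎

**Proposition 4.** *Let $S$ be a nuclear right antipode of a bimonoid $B$ that is an anti-morphism. Suppose $B$ has a split monic left integral and a split epic left cointegral, possibly with different coefficients. Then $S$ is an invertible antipode.*

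*Proof.* Lemma 3 and its dual give $S=RS^2=S^2R'$. Put
$$\Pi=RS=RS^2R'=SR'.$$
Then $\Pi S=S=S\Pi$. Also $\varepsilon R'=\varepsilon S^2R'=\varepsilon$.

The morphism $(S\otimes\Pi)\delta=(1\otimes R)c^{-1}\delta S$ is unchanged by precomposition with $\Pi$. From $\delta\Pi=(S\otimes S)c\delta R'$ we get $(1\otimes\Pi)\delta\Pi=\delta\Pi$. Therefore
$$S*\Pi=m(S\otimes\Pi)\delta\Pi=m(S\otimes1)\delta\Pi=eSR'=\eta\varepsilon .$$
It follows that $1=1*(S*\Pi)=(1*S)*\Pi=\Pi$. Hence $S*1=\eta\varepsilon$ and $RS=1=SR'$. ∎

## 5. Leaving the diagonal

**Lemma 5.** *Suppose every $A_y$ is Hopf, and for every $g$ there is a morphism $\sigma_g:A_g\to A_{g^{-1}}$ with $\varepsilon\sigma_g=\varepsilon$. Then $A$ is Hopf. If all the $s_y$ are invertible, so are all the $s_g$.*

*Proof.* Let $g:x\to y$. On the comonoid $C=A_{g^{-1}}\otimes A_g$ put $p=1\otimes\varepsilon$ and $q=\varepsilon\otimes1$. Then $p*q=m$ is a comonoid morphism to $A_y$, so it has convolution inverse $s_ym$. Thus $w=(s_ym)*p$ satisfies $w*q=\eta\varepsilon_C$, that is,
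$$m(w\otimes1)(1\otimes\delta)=\eta(\varepsilon\otimes\varepsilon).$$
Precomposing with $(\sigma_g\otimes1)\delta$ shows that $w(\sigma_g\otimes1)\delta$ is a left convolution inverse of $1_{A_g}$. The mirror argument on $A_g\otimes A_{g^{-1}}$ gives a right inverse. So $A$ is Hopf.

If $s_y$ is invertible, then $s_y^{-1}$ is an antipode of $A_y^{\mathrm{cop}}$. By the first part, $A^{\mathrm{cop}}$ has an antipode $\bar s$. Applying $s$ to $m(1\otimes\bar s)c^{-1}\delta=\eta\varepsilon$ gives $(s\bar s)*s=\eta\varepsilon$, so $s\bar s=1$. Exchanging $A$ and $A^{\mathrm{cop}}$ gives $\bar ss=1$. ∎

Any right antipode can serve as $\sigma$.

## 6. Constructing integrals

We adapt the Hopf module method of [LS, T, BKLT, BCV]. The first part of the method still works for a one-sided antipode.

Let $A$ be locally rigid, with a right antipode $s$ that is an anti-morphism. Choose duals $M_g$, with coevaluations $\gamma_g:I\to A_g\otimes M_g$. For $\phi:C\otimes M_g\to Z$ put
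$$\widehat\phi=(1\otimes\phi)(c\otimes1)(1_C\otimes\gamma_g):C\to A_g\otimes Z .$$
By (2) and duality, $\phi\mapsto\widehat\phi$ is a bijection. Define $\alpha:A_h\otimes M_g\to M_{hg}$ by
$$\widehat\alpha=(m\otimes1)(s_h\otimes\gamma_{hg}).$$
This is an action. It is unital because $s\eta=\eta$, and associative because
$$\widehat{\alpha(1\otimes\alpha)}=(m\otimes1)(1\otimes\widehat\alpha)c(1\otimes s)=(m\otimes1)\bigl(m(s\otimes s)c\otimes\gamma\bigr)=\widehat\alpha m=\widehat{\alpha(m\otimes1)} .$$
Extend convolution by $f*v=(m\otimes1)(f\otimes v)\delta$ for $v$ with values in $A_g\otimes Z$. Then $\widehat\alpha=s*(\gamma\varepsilon)$, and so
$$(m\otimes\alpha)(1\otimes c\otimes1)(\delta\otimes\gamma_g)=1*\widehat\alpha=\gamma_{hg}\,\varepsilon . \tag{11}$$
In words, $\gamma$ is invariant under the diagonal action.

**Proposition 6.** *On a dualizable bimonoid $B$, a right antipode $S$ that is an anti-morphism is an invertible antipode.*

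*Proof.* Apply the construction above to $B$. For $f:B\to B$ define an endomorphism of $B\otimes M$ by
$$T_f=(1\otimes\alpha)(1\otimes f\otimes1)(\delta\otimes1).$$
Since $\alpha$ is an action,
$$T_fT_{f'}=T_{f*f'},\qquad T_{\eta\varepsilon}=1. \tag{12}$$
In particular $T_1T_S=1$. By (9), $\widehat\alpha e=(m\otimes1)(Se\otimes\gamma)=\gamma\varepsilon$, so $\alpha(e\otimes1)=\varepsilon\otimes1$. Hence $T_ST_1=T_e=1$ as well.

By the bimonoid axiom, the isomorphism $T_1$ carries the action $m\otimes1$ to the diagonal action. So (11) shows that $T_S\gamma$ is a left integral with coefficient $M$. It is split monic, because $\gamma$ has the retraction $\varepsilon\otimes\mathrm{ev}(1\otimes\eta)$.

Dually, $B$ has a split epic left cointegral. Every endomorphism of a dualizable object is nuclear, so Proposition 4 applies. ∎

**Remark.** Suppose $\mathcal V$ has reflexive coequalizers and coreflexive equalizers, and $B\otimes-$ preserves the former. Extending a theorem of Saracco, [BFS] shows that the free Hopf module functor $-\otimes B$ is Frobenius exactly when $B$ has a right antipode that is an anti-morphism. By Proposition 6, for dualizable $B$ this happens exactly when $B$ is Hopf.

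**Proposition 7.** *Suppose idempotents split and $A$ is locally rigid and Hopf. Then $A$ has a left integral $t$ for which all $\omega_g$ are perfect, and every left integral is uniquely of the form $(1\otimes f)t$.*

*Proof.* Define a coaction $\rho:M_g\to A_g\otimes M_g$ by $(1\otimes\rho)\gamma_g=(\delta\otimes1)\gamma_g$. We claim that
$$\rho\alpha=(m\otimes\alpha)(1\otimes c\otimes1)(\delta\otimes\rho). \tag{13}$$
Since $A$ is Hopf, a morphism $\phi$ out of $A_h\otimes M_g$ is determined by $1*\widehat\phi$. For the left side of (13), this is $(\delta\otimes1)\gamma\varepsilon$ by (11). For the right side, it is the diagonal action applied to $(\delta\otimes1)\gamma$. This has the same value, because $\delta\otimes1$ is a module map. So (13) holds.

For $g:x\to y$ put $E_g=\alpha(s\otimes1)\rho:M_g\to M_y$. The anti-morphism property gives
$$m(sm\otimes1)(1\otimes c)(\delta\otimes1)=m\bigl(s\otimes(s*1)\bigr)c=\varepsilon\otimes s,$$
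$$(m\otimes1)(1\otimes c)(\delta s\otimes1)\delta=c\bigl(s\otimes(s*1)\bigr)\delta=\eta\otimes s .$$
Together with (13) and $1*s=\eta\varepsilon$, these yield
$$E\alpha=\varepsilon\otimes E,\qquad \rho E=\eta\otimes E,\qquad \alpha(1\otimes E)\rho=1 .$$
In particular $E_yE_g=E_g$. Split the idempotent $E_y=ip$ through an object $N_y$. The three identities and (13) show that
$$\alpha(1\otimes i):A_g\otimes N_y\to M_g$$
has inverse $(1\otimes pE)\rho$ and carries $m\otimes1$ and $\delta\otimes1$ to $\alpha$ and $\rho$. We use it to identify $M_g$ with $A_g\otimes N_y$.

Put $t_g=(\varepsilon\otimes1\otimes1)\gamma_g$. Applying $\varepsilon$ to the first factor of (11) shows that $t$ is a left integral. Doing the same in the definition of $\rho$ gives $\omega_g=\gamma_g$, which is perfect.

Let $t'$ be a left integral with coefficients $Z$. Write $t'_g=(1\otimes\phi_g)\gamma_g$ with $\phi_g:M_g\to Z_y$. Then
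$$1*\widehat{\varepsilon\otimes\phi_g}=(m\otimes1)(1\otimes t'_g)=t'_{hg}\varepsilon=1*\widehat{\phi_{hg}\alpha},$$
so $\phi_{hg}\alpha=\varepsilon\otimes\phi_g$. Taking $g=y$ gives $\phi_h=\varepsilon\otimes f_y$, where $f_y=\phi_y(\eta\otimes1)$. Thus $t'=(1\otimes f)t$. Conversely, this equation forces $\phi_y=\varepsilon\otimes f_y$, so $f$ is unique. ∎

## 7. Proofs of the main results

### Proof of Theorem B

**(a)⇒(b).** This is Proposition 7.

**(b)⇒(c).** Since $\omega_y$ is perfect, $\phi\mapsto(1\otimes\phi)\omega_y$ is a bijection from morphisms $A_y\otimes N_y\to Z$ to morphisms $I\to A_y\otimes Z$. Define $\lambda_y$ by $(1\otimes\lambda_y)\omega_y=\eta$. Applying $\varepsilon$ gives $\lambda_yt_y=1$. By coassociativity, $(1\otimes\lambda_y)(\delta\otimes1)$ corresponds under the bijection to $\delta\eta=\eta\otimes\eta$. So does $\eta\lambda_y$. Hence $\lambda$ is a left cointegral.

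**(c)⇒(a).** Lemmas 1 and 2 give a nuclear right antipode $s$ whose diagonal components are anti-morphisms. As $\lambda_yt_y=1$, Proposition 4 shows that each $s_y$ is an invertible antipode. By Lemma 5, $A$ has an invertible antipode, which must be $s$. Then $1_{A_g}=s_g^{-1}s_g$ is nuclear, so $A_g$ is dualizable.

**(a)⇔(d).** The forward direction is clear. The converse follows from Proposition 6 and Lemma 5, which also show that the antipode is invertible.

**The remaining assertions.** Let $t$ be non-singular with coefficients $N$. Write $t=(1\otimes f)t^0$, where $t^0$ is the integral of Proposition 7. Both $\omega^0_y$ and $\omega_y=(1\otimes1\otimes f_y)\omega_y^0$ are perfect, so $1_{A_y}\otimes f_y$ is invertible. Via $\eta$ and $\varepsilon$, the morphism $f_y$ is a retract of $1_{A_y}\otimes f_y$, so it is invertible too. Thus $t$ has the properties stated in Proposition 7.

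Let $(t,\lambda)$ be an integral pair; such a $\lambda$ exists by (b)⇒(c). By (3) and (4),
$$s_g=(1\otimes\pi_gc^{-1})(\omega_{g^{-1}}\otimes1),\qquad \pi_g=\lambda_y(m\otimes1).$$
Hence $\pi_gc^{-1}=\mathrm{ev}(1\otimes s_g)$, where $\mathrm{ev}$ is the evaluation belonging to $\omega_{g^{-1}}$. Since $s_g$ is invertible and braiding preserves perfectness, $\pi_g$ is perfect.

Finally, $N_y$ is a retract of the dualizable object $A_y\otimes N_y$, so there is a perfect $\zeta:I\to K\otimes N_y$. Write $t_y=(\tau\otimes1)\zeta$ with $\tau:K\to A_y$. Since $t_y=(1\otimes\varepsilon\otimes1)\omega_y$, the morphism $\tau$ is the transpose of the split epimorphism $\varepsilon\otimes1$. So $\tau$ is split monic. The integral equation gives $m(1\otimes\tau)=\varepsilon\otimes\tau$.

Put $\chi=\lambda_y(\tau\otimes1)$, so that $\chi\zeta=1$. Then
$$\pi_y(1\otimes\tau\otimes1)=\varepsilon\otimes\chi=\pi_y(1\otimes t_y\chi).$$
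As $\pi_y$ is perfect, $\tau\otimes1=t_y\chi=(\tau\otimes1)\zeta\chi$. Hence $\zeta\chi=1$, and $N_y$ is invertible. ∎

### Proof of Theorem A

The idempotent completion of $\mathcal V$ is braided and contains $\mathcal V$ as a full monoidal subcategory. The three conditions concern only morphisms between tensor products of the $A_g$. We may therefore work in the completion. Under condition 3 the dual of $A_g$ is $A_{g^{-1}}$, so local rigidity holds in $\mathcal V$ itself.

**1⇒2.** The proof of (b)⇒(c) does not change the coefficients.

**2⇒1 and 3.** By Theorem B, $A$ is Hopf with invertible antipode. Moreover $t=(1\otimes f)t^0$, where $t^0$ is non-singular with invertible coefficients $N$ and $f_y:N_y\to I$. The morphism $v=(\lambda_y\otimes1)t_y^0$ satisfies $f_yv=\lambda_yt_y=1$.

Since $N_y$ is invertible, $vf_y=\xi\otimes1_{N_y}$ for some $\xi:I\to I$. Then $\xi=f_y(vf_y)v=1$. So $f_y$ is invertible and $t$ is non-singular. By Theorem B, $\lambda$ is a Frobenius form.

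**3⇒1.** Since $A$ is locally rigid and Hopf, it has an integral pair $(t,\lambda)$ with $t$ non-singular and with some coefficients $N$. It suffices to show that $N_y\cong I$.

Both $\nu_ym$ and $\pi_y=\lambda_y(m\otimes1)$ are perfect. So there is an isomorphism $\phi:A_y\to A_y\otimes N_y$ with $\pi_y(1\otimes\phi)=\nu_ym$. Associativity and perfectness of $\pi_y$ make $\phi$ left $A_y$-linear. Put
$$v=(\varepsilon\otimes1)\phi\eta,\qquad f=\varepsilon\phi^{-1}(\eta\otimes1).$$
Linearity gives $(\varepsilon\otimes1)\phi=v\varepsilon$ and $\varepsilon\phi^{-1}=f(\varepsilon\otimes1)$. Since $\varepsilon$ is split epic, $v$ and $f$ are mutually inverse.

**Changing sides.** Under condition 3 the antipode is invertible. So condition 3 is unchanged on passing to $A^{\mathrm{op}}$ or $A^{\mathrm{cop}}$. The first passage changes the side of integrals only, and the second changes the side of cointegrals only. ∎

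### Proof of Corollary C

Necessity follows from Theorem B. Conversely, Lemma 1 gives a right antipode $s$. Apply (12) to $B=A_y$ acting on itself. Then $T_1T_{s_y}=1$, so by hypothesis $T_{s_y*1}=T_{s_y}T_1=1$. Composing with $1\otimes\eta$ and $\varepsilon\otimes1$ gives $s_y*1=\eta\varepsilon$. By Lemma 5, $A$ is Hopf.

Suppose $t$ is plain. Applying $\varepsilon$ to $(1\otimes f_y)\omega_y=\eta$ gives $f_yt_y=1$. Once $A$ is known to be Hopf and locally rigid, the proof of 2⇒1 uses only that $t_y$ has a retraction. So $t$ is non-singular.

The hypothesis on $\mathcal V$ holds over a commutative ring because surjective endomorphisms of finitely generated modules are bijective. ∎

## 8. Proof of Theorem D

Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Let $B$ be the algebra generated by the entries of a $2\times2$ matrix $u$, subject only to $uJu^{\mathsf T}=J$. Explicitly,
$$u_{i2}u_{j1}=u_{i1}u_{j2}-J_{ij}\qquad(i,j\in\{1,2\}). \tag{14}$$
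The formulas $\delta u_{ij}=\sum_ku_{ik}\otimes u_{kj}$ and $\varepsilon(u)=\mathrm{Id}$ respect these relations, so $B$ is a bialgebra. Up to conventions, it is the case $q=1$ of the one-sided quantum group of Rodríguez-Romo and Taft [RT]. Our contribution is the functional.

**A basis.** Read (14) as a rewriting system. It terminates, and its left sides do not overlap. By the diamond lemma [Be], $B$ has a basis consisting of the words
$$w(\mathbf i;a)=u_{i_11}\cdots u_{i_a1}\,u_{i_{a+1}2}\cdots u_{i_n2},\qquad \mathbf i\in\{1,2\}^n,\quad 0\le a\le n .$$
By (14), multiplying a basis word of length $n$ by a generator, on either side, gives a combination of basis words of lengths $n\pm1$. Moreover,
$$w(\mathbf i;a)\,w(\mathbf j;b)=w(\mathbf{ij};a+b)+\text{shorter words}. \tag{15}$$

**$B$ is not Hopf.** The matrix
$$\bar u=\begin{pmatrix}u_{22}&-u_{12}\\-u_{21}&u_{11}\end{pmatrix}$$
satisfies $u\bar u=\mathrm{Id}$. An antipode would make $u$ invertible and force $\bar uu=\mathrm{Id}$. But the $(1,2)$ entry of $\bar uu$ is $u_{22}u_{12}-u_{12}u_{22}$, a difference of distinct basis words.

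**The cointegral.** For $\mathbf i$ of length $2\ell$ put
$$\langle\mathbf i\rangle=\prod_{r=1}^{\ell}J_{i_r,\,i_{2\ell+1-r}}.$$
Define $\lambda(w(\mathbf i;a))=\langle\mathbf i\rangle$ if $a$ is a power of $2$ and $\mathbf i$ has length $2a$. Let $\lambda$ vanish on all other basis words. We have
$$\delta\, w(\mathbf i;a)=\sum_{\mathbf k}u_{i_1k_1}\cdots u_{i_nk_n}\otimes w(\mathbf k;a).$$
For even $n$, applying $uJu^{\mathsf T}=J$ repeatedly from the middle outwards gives
$$\sum_{\mathbf k}u_{i_1k_1}\cdots u_{i_nk_n}\langle\mathbf k\rangle=\langle\mathbf i\rangle .$$
So $(1\otimes\lambda)\delta=\eta\lambda$.

**Faithfulness.** Let $x\ne0$. Let $n$ be the greatest length of a basis word occurring in $x$, and let $w(\mathbf i;a)$ of length $n$ occur with coefficient $\xi\neq0$. Choose a power of two $\ell>2n$, and choose $\mathbf j$ of length $2\ell-n$ with $\langle\mathbf{ij}\rangle\neq0$. Put $y=w(\mathbf j;\ell-a)$.

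Every basis word in $xy$ has length between $2\ell-2n>\ell$ and $2\ell$. So only words of length $2\ell$ contribute to $\lambda(xy)$. By (15), these are the words $w(\mathbf i'\mathbf j;a'+\ell-a)$, where $w(\mathbf i';a')$ has length $n$ and occurs in $x$.

Such a word contributes only if $a'=a$ and $\langle\mathbf i'\mathbf j\rangle\neq0$. The latter forces $\mathbf i'=\mathbf i$, because the first $n$ indices are paired with indices of $\mathbf j$ and each column of $J$ has just one non-zero entry. Hence $\lambda(xy)=\pm\xi\ne0$.

Choosing $\mathbf j$ with $\langle\mathbf{ji}\rangle\ne0$ instead gives $\lambda(yx)\ne0$ in the same way. ∎
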